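# Beyond quadratic complexity: The sharp profile threshold in quantum spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how complex a class of states must be in order to contain a near-ground state of the dense quantum $p$-spin model on $n$ qubits. Al-Ghattas, Gamarnik and Kiani proved that, for sufficiently large $p$, classes of local profile complexity $O(n^2)$ miss the ground-state energy by $\Omega(\sqrt n)$. We prove the same conclusion for complexity $O(n^p)$ and for every $p\ge2$. This threshold is optimal: the smallest gap attainable at complexity $Ln^p$ is $e^{-\Theta_p(L)}\sqrt n$ for large $L$.

As a consequence, near-ground states require $\Omega(n^p/\log n)$ gates, and $\Omega(n^{p/2})$ $T$-gates in Clifford+$T$ circuits, with any number of discardable ancillas. We also prove a volume law, which forces matrix product states to have bond dimension $e^{\Omega(n)}$. The main estimate is that, outside one exceptional event common to all states, a fixed state comes within $\varepsilon\sqrt n$ of the optimum with probability at most $\varepsilon^{c_pn^p}$. Its proof combines an exponential tilt of an exact eigenvector with Gaussian small-ball inequalities.

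## 1 Introduction

A classical $p$-spin Hamiltonian has order $n^p$ couplings, yet its ground state can be written down with $n$ bits. We ask whether a comparable compression is possible for the quantum $p$-spin model. A short circuit is a short description of the state it prepares, so a negative answer gives lower bounds on state preparation.

For large $p$, product states are far from optimal [AnGK25, ACKK25], and so are the outputs of circuits whose depth is a small multiple of $\log n$ [AG26]. The strongest general result is the local-profile complexity principle of Al-Ghattas, Gamarnik and Kiani [AGK26], which excludes all classes of quadratic complexity when $p$ is large. These works bound the energy of the class from above and compare it with a lower bound on the optimum. For $p=2$, Mourrat [Mou26] recently proved that product states are suboptimal, and that so are products of blocks of size $\delta n$ for a small $\delta>0$.

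For the SYK model, polynomial circuit lower bounds follow from a direct union bound, because every state has small energy variance [ACKK25]. That argument fails for spins, where product states have energy variance one.

We show that the threshold for ground-state separation is $n^p$, the order of the number of couplings, for every $p\ge2$. Table 1 lists the consequences.

| Class | Width | Known for large $p$ [AGK26] | Here, for all $p\ge2$ |
|---|---|---|---|
| Profile complexity $\Gamma$ | n/a | $O(n^2)$ | $O(n^p)$ |
| Circuit size $G$ | Arbitrary | $O(n^2/\log n)$ | $O(n^p/\log n)$ |
| Circuit depth $D$ | $O(n)$ | $O(n/\log n)$ | $O(n^{p-1}/\log n)$ |
| Circuit depth $D$ | Arbitrary | $D2^D=O(n/\log n)$ | $2^D=O(n^{p-1}/\log n)$ |
| $k$ magic rounds of depth $O(n/\log n)$ | $O(n)$ | $k=O(1)$ | $k=O(n^{p-2})$ |
| Forward magic of depth $D$ | Arbitrary | $4^D=o(n)$ | $4^D=O(n^{p-1})$ |
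| $T$-count $t$ | Arbitrary | $O(n)$ | $O(n^{p/2})$ |
| Block size $b$ | n/a | $b\le\log_2n$ | $b\le(1-\beta)n$, any $\beta>0$ |
| MPS bond dimension $\chi$ | n/a | $O(\sqrt{n/\log n})$ | $\chi\le e^{cn}$, some $c>0$ |

*Table 1. Sufficient conditions for an $\Omega(\sqrt n)$ ground-state gap. For $p=2$, block size $b\le\delta n$ was obtained in [Mou26].*

### 1.1 The quantum $p$-spin model

We use the notation of [AGK26]. Let $n\ge p\ge2$, and let $\mathcal P_{n,p}$ be the set of Pauli strings on $n$ qubits with exactly $p$ factors from $\{X,Y,Z\}$. With independent standard Gaussian couplings $g_P$, set
$$
H_{n,p}:=\binom np^{-1/2}\sum_{P\in\mathcal P_{n,p}}g_PP .
$$
Since $H_{n,p}$ and $-H_{n,p}$ have the same law, we work at the top of the spectrum. A density matrix $\rho$ is **$\varepsilon$-optimal** if
$$
\operatorname{Tr}(H_{n,p}\rho)\ge\lambda_{\max}(H_{n,p})-\varepsilon\sqrt n .
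$$
Define the event
$$
\Omega_n:=\{\|H_{n,p}\|_{\rm op}\le2\cdot3^{p/2}\sqrt n\}.
$$
The matrix tail bound (A.4) gives $\mathbb P(\Omega_n^c)\le2^{n+1}e^{-2n}\le2e^{-n}$.

State classes are always nonempty and chosen before the couplings are drawn. The member of the class that is used may depend on the couplings.

### 1.2 Local-profile complexity

The profile of $\rho$ is the function $f_\rho(P):=\operatorname{Tr}(P\rho)$ on $\mathcal P_{n,p}$. Profiles are compared in the norm $\|f\|_{n,p}^2:=\binom np^{-1}\sum_Pf(P)^2$. For a class $\mathcal C_n$, let $N(r,\mathcal C_n)$ be the covering number of its set of profiles at radius $r$. Suppose that
$$
\log N(r,\mathcal C_n)\le a_{n,p}+b_{n,p}\log(B_{n,p}/r),\qquad 0<r<1,
\tag{1.1}
$$
where $a_{n,p},b_{n,p}\ge0$ and $B_{n,p}\ge1$. The effective profile complexity and the ground-state gap are
$$
\Gamma_{n,p}:=a_{n,p}+b_{n,p}\log(eB_{n,p}n),\qquad
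\Delta^{\rm opt}_{n,p}(\mathcal C_n):=\lambda_{\max}(H_{n,p})-\sup_{\rho\in\mathcal C_n}\operatorname{Tr}(H_{n,p}\rho).
$$

**Theorem 1.1 (Sharp local-profile complexity principle).** *For every $p\ge2$ there are constants $\varepsilon_p,c_p,C_p>0$ with the following properties.*

*(i) **Fixed states.** For every $n\ge p$, every $n$-qubit state $\rho$ and every $0<\varepsilon\le\varepsilon_p$,*
$$
\mathbb P\big(\Omega_n\cap\{\rho\text{ is }\varepsilon\text{-optimal}\}\big)\le\varepsilon^{c_pn^p}.
$$

*(ii) **Ground-state separation.** For every $L\ge0$, if $\limsup_n\Gamma_{n,p}/n^p\le L$, then for all large $n$,*
$$
\mathbb P\Big(\Delta^{\rm opt}_{n,p}(\mathcal C_n)\ge e^{-C_p(1+L)}\sqrt n\Big)\ge1-3e^{-n}.
$$

*(iii) **Sharpness.** For every $L\ge0$ and $n\ge p$, there is a class $\mathcal C_n$ of at most $e^{Ln^p}$ states such that, on $\Omega_n$,*
$$
\Delta^{\rm opt}_{n,p}(\mathcal C_n)\le12\cdot3^{p/2}e^{-L/5}\sqrt n .
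$$

Part (ii) strengthens [AGK26, Theorem 1.2(i)], which assumes $\limsup\Gamma_{n,p}/n^2\le L$ and $p\ge p_0(L)$. The class in part (iii) admits $\Gamma_{n,p}=Ln^p$, so no larger order can replace $n^p$. Parts (i) and (iii) together show that, for small $\varepsilon$, describing an $\varepsilon$-optimal state takes $\Theta_p(n^p\log(1/\varepsilon))$ bits.

The model therefore has two thresholds. Beating product states at leading order becomes possible at complexity $n^2$, up to logarithmic factors. This is shown in [AGK26] for large $p$, with the construction for $p=2$ in [Mou26]. Reaching the optimum at leading order requires complexity beyond every constant multiple of $n^p$.

We have not optimized the constants, and they deteriorate quickly with $p$. For quadratic complexity and large $p$, the proof in [AGK26] gives a much larger gap constant than ours.

### 1.3 Applications

Fix any $p\ge2$. We call a sequence of classes **separated** if $\mathbb P(\Delta^{\rm opt}_{n,p}(\mathcal C_n)\ge c\sqrt n)\to1$ for some $c>0$. Circuits act on $M_n\ge n$ qubits initialized to $|0\rangle$, and all but $n$ of these qubits are discarded at the end.

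#### 1.3.1 Circuit size and depth

**Corollary 1.2 (Circuit size and depth).** *The outputs of circuits with $O(n^p/\log n)$ arbitrary one- and two-qubit gates and any number of ancillas form a separated class. So do the outputs of circuits of depth $D_n$ and width $M_n$ whenever*
$$
\min\{D_nM_n,\;n2^{D_n}\}=O(n^p/\log n).
$$

The corresponding bounds in [AGK26] have exponent $2$ in place of $p$. It is conjectured in [AG26] that no polynomial-size circuit prepares near-ground states. That conjecture remains open, and Theorem 1.1(iii) shows that profile entropy alone cannot prove it.

#### 1.3.2 Magic hierarchy and Clifford+$T$ circuits

A $k$-round magic circuit alternates $k$ unrestricted Clifford blocks with $k$ blocks of depth at most $D$, starting with either type [Par26, AGK26]. Forward magic consists of one Clifford block followed by one depth-$D$ block.

**Corollary 1.3 (Magic).** *The following classes are separated.*

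1. *The outputs of $k_n$-round magic circuits with $k_nM_n(M_n+D_n\log n)=O(n^p)$.*
2. *The outputs of forward magic with $4^{D_n}=O(n^{p-1})$ and any number of ancillas.*
3. *The outputs of Clifford+$T$ circuits with $O(n^{p/2})$ $T$-gates and any number of ancillas.*

For $p\ge3$ this excludes polynomially many magic rounds and a superlinear $T$-count. The results of [AGK26] cover a fixed number of rounds and a linear $T$-count.

#### 1.3.3 Entanglement and matrix product states

For weakly entangled states, the method gives much more than a parameter count would. Write $I(A:B)_\rho$ for the quantum mutual information, in nats.

**Theorem 1.4 (Volume law).** *For every $p\ge2$ and $\beta\in(0,1/3]$ there are $\varepsilon,\delta>0$ such that the following holds with probability tending to one. Every $\varepsilon$-optimal state $\rho$ satisfies*
$$
I(A:B)_\rho\ge\delta n
$$
*for all disjoint $A,B\subseteq[n]$ with $|A|,|B|\ge\beta n$.*

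**Corollary 1.5 (Entanglement depth and bond dimension).** *For every $\beta\in(0,1/3]$, the pure states that factor over blocks of size at most $(1-\beta)n$ form a separated class. For some $c=c(p)>0$, so do the open-boundary matrix product states (MPS) of bond dimension at most $e^{cn}$, in any ordering of the qubits. Both statements extend to convex mixtures.*

Every pure state has bond dimension at most $2^{n/2}$, so the MPS bound is optimal up to the value of $c$. The block bound extends [Mou26, Corollary 1.3] from $p=2$ and a small fraction of the sites to every $p$ and every fraction below one.

### 1.4 Overview and key ideas

**Shared near-optimizers force flatness.** If one state is nearly optimal for two independent Hamiltonians, then the convex function $\lambda_{\max}$ is nearly affine on the segment joining them. The midpoint and the direction of this segment are independent. It therefore suffices to show that, around an arbitrary local Hamiltonian $H_0$, the function $\lambda_{\max}$ is curved in all but an $\varepsilon^{cn^p}$ fraction of Gaussian directions.

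**Reduction to commuting directions.** The flat directions form a symmetric convex set. Anderson's inequality then lets us keep only the perturbations $V$ that are diagonal in one product basis. We choose a basis in which the top eigenvector $\psi$ of $H_0$ has a spread-out outcome law $\mu$. This is the step that fails for classical spin glasses. Uncertainty between Pauli bases plays a related role in [EH17].

**Tilting.** Roughly, replacing $\psi$ by $e^{\theta V}\psi$ gains order $\theta n$ from $V$ and loses order $\theta^2n$ from $H_0$, up to logarithms in $\theta$. The loss is controlled by Combes–Thomas conjugation [CT73], a method used for spin systems in [AKL16]. The gain is a classical free energy with reference measure $\mu$. We show that its lower tail has speed $n^p$.

Improving a trial state by a small deformation also appears in [AGMS21] and [Mou26], and the latter combines this with a union bound over product states. Here the deformation is nonunitary, and it is applied to an eigenvector whose structure is unknown.

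### 1.5 Organization of the paper

Section 2 proves Theorem 1.1. Section 3 derives the circuit bounds, and Section 4 proves the volume law. Appendix A states the standard inequalities (A.1)–(A.5) used in the proofs.

## 2 The sharp local-profile complexity principle

We work on a general interaction hypergraph, which will be needed in Section 4. Let $\mathcal G$ be a family of $m\ge1$ subsets of $[n]$, each of size $p$. Let $d$ be an upper bound on the number of these subsets containing any one site. Assume that
$$
m\ge\tau nd\quad\text{for some }\tau\in(0,1],\qquad\text{and set}\quad\kappa:=(2/3)^p\sqrt\tau .
$$
For a vector $g$ indexed by the Pauli strings whose support belongs to $\mathcal G$, define
$$
W(g):=d^{-1/2}\sum_{P:\ \operatorname{supp}(P)\in\mathcal G}g_PP .
$$
In this normalization, energies are of order $n$. A Hermitian operator is **$p$-local** if it is a linear combination of Pauli strings of weight at most $p$. We write $\gamma$ for standard Gaussian measure, and
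$$
\operatorname{curv}_{H_0}(V):=\lambda_{\max}(H_0+V)+\lambda_{\max}(H_0-V)-2\lambda_{\max}(H_0).
$$
This is an even convex function of $V$.

**Proposition 2.1 (Curvature of the top eigenvalue).** *For every $M\ge1$ there is $\varepsilon_*=\varepsilon_*(p,\tau,M)>0$ with the following property. If $H_0$ is a deterministic $p$-local operator with $\|H_0\|_{\rm op}\le Mn$, and $g$ is standard Gaussian, then for $0<\varepsilon\le\varepsilon_*$,*
$$
\mathbb P\big(\operatorname{curv}_{H_0}(W(g))\le\varepsilon n\big)\le\varepsilon^{\kappa^6m/10^5}.
$$

Sections 2.1–2.3 develop the three inputs to the proof, and Section 2.4 combines them.

### 2.1 Choosing a measurement basis

For $x\in\{\pm1\}^n$, write $x_S:=\prod_{i\in S}x_i$. For $z\in\mathbb R^{\mathcal G}$, set
$$
V_z(x):=d^{-1/2}\sum_{S\in\mathcal G}z_Sx_S=\sum_{i=1}^nx_i\langle z,u_i(x)\rangle,
\qquad
u_i(x)_S:=d^{-1/2}x_{S\setminus\{i\}}\mathbf 1_{\{\max S=i\}} .
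$$
The vector $u_i$ depends only on $x_{<i}=(x_1,\dots,x_{i-1})$, and $\|u_i\|_2\le1$.

Given a probability measure $\mu$ on $\{\pm1\}^n$, let $\bar x_i:=\mathbb E_\mu[x_i\mid x_{<i}]$ and $v_i:=1-\bar x_i^2$. Define a matrix and a seminorm by
$$
\Sigma_\mu:=\frac1n\sum_i\mathbb E_\mu\big[v_i\,u_iu_i^{\mathsf T}\big],
\qquad
|z|_\mu:=\frac1n\sum_i\mathbb E_\mu\big[v_i\,|\langle z,u_i\rangle|\big].
$$
Then $\operatorname{Tr}\Sigma_\mu\le1$, and Cauchy–Schwarz gives $|z|_\mu^2\le z^{\mathsf T}\Sigma_\mu z$.

A choice of axes $a\in\{X,Y,Z\}^n$ determines a product basis $(|x\rangle)_x$, in which the Pauli matrix $a_i$ on qubit $i$ has eigenvalue $x_i$. We identify functions of $x$ with operators diagonal in this basis. In particular, $V_z$ is the operator $W(g)$ in which the string $\prod_{i\in S}a_i$ has coefficient $z_S$ and all other coefficients vanish.

**Lemma 2.2 (A nondegenerate basis).** *For every unit vector $\psi\in(\mathbb C^2)^{\otimes n}$, there is a choice of axes for which $\mu(x):=|\langle x|\psi\rangle|^2$ satisfies*
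$$
\operatorname{Tr}\Sigma_\mu^{1/2}\ge\kappa\sqrt m .
\tag{2.1}
$$

*Proof.* *1. A bound for fixed axes.* Let $\omega_1,\dots,\omega_n$ be independent uniform signs, independent of $x\sim\mu$. Set $\xi_i:=(x_i-\bar x_i)/\sqrt{v_i}$ if $v_i>0$, and $\xi_i:=\omega_i$ otherwise. Given $(x_{<i},\omega_{<i})$, the variable $\xi_i$ has mean zero and variance one. Integrating out the sites from last to first shows that the products $\xi_S:=\prod_{i\in S}\xi_i$ are orthonormal.

For $S\in\mathcal G$ with $i=\max S$, put $w_S:=(x_i-\bar x_i)x_{S\setminus\{i\}}$. Two such functions are orthogonal if their sets have different maxima. If both maxima equal $i$, then
$$
\mathbb E\,w_Sw_{S'}=\mathbb E_\mu\big[v_i\,x_{S\setminus\{i\}}x_{S'\setminus\{i\}}\big].
$$
Their Gram matrix is therefore $nd\,\Sigma_\mu$. Define linear maps from $\mathbb R^{\mathcal G}$ to $L^2$ by $Te_S:=w_S$ and $Ue_S:=\xi_S$. Since $U$ is an isometry,
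$$
\sqrt{nd}\,\operatorname{Tr}\Sigma_\mu^{1/2}=\|T\|_1\ge\operatorname{Tr}(U^*T)=\sum_{S\in\mathcal G}\mathbb E[w_S\xi_S].
$$
The term of $w_S$ containing $\bar x_i$ contributes zero, because $\xi_i$ is conditionally centered. Hence $\mathbb E[w_S\xi_S]=\mathbb E[x_S\xi_S]$. Averaging over $\omega$ gives
$$
\sqrt{nd}\,\operatorname{Tr}\Sigma_\mu^{1/2}\ge\sum_{S\in\mathcal G}\mathbb E_\mu\prod_{j\in S}r_j,
\tag{2.2}
$$
where $r_j:=(1-x_j\bar x_j)/\sqrt{v_j}$ if $v_j>0$, and $r_j:=0$ otherwise. Note that $r_j\ge0$ and $\mathbb E_\mu[r_j\mid x_{<j}]=\sqrt{v_j}\ge v_j$.

*2. Averaging over the axes.* Choose the $a_j$ independently and uniformly. Later axes do not affect the law of earlier outcomes, so $r_j$ is a function of $(a_{\le j},x_{\le j})$. Given $(a_{<j},x_{<j})$, qubit $j$ is in a state with Bloch vector $s$, where $\|s\|_2\le1$, and $v_j=1-s_{a_j}^2$. Thus
$$
\mathbb E[r_j\mid a_{<j},x_{<j}]\ge\tfrac13\big(3-\|s\|_2^2\big)\ge\tfrac23 .
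$$
Since the $r_j$ are nonnegative, successive conditioning gives $\mathbb E\prod_{j\in S}r_j\ge(2/3)^p$. For some choice of axes, the right side of (2.2) is therefore at least $(2/3)^pm$. Finally, $m/\sqrt{nd}\ge\sqrt{\tau m}$. $\square$

### 2.2 A lower tail for classical free energies

In this subsection $z$ is standard Gaussian in $\mathbb R^{\mathcal G}$. We first turn (2.1) into a small-ball estimate.

**Lemma 2.3 (Small balls).** *If $\mu$ satisfies (2.1), then for $0<\eta\le\kappa^2/50$,*
$$
\mathbb P(|z|_\mu\le\eta)\le\tfrac12\,(50\eta/\kappa^2)^{\kappa^6m/10^4}.
$$

*Proof.* Let $\Pi$ be the spectral projection of $\Sigma_\mu$ onto $[0,4/(\kappa^2m)]$. Every larger eigenvalue $\lambda$ satisfies $\sqrt\lambda\le\lambda\kappa\sqrt m/2$. Since $\operatorname{Tr}\Sigma_\mu\le1$, these eigenvalues contribute at most $\kappa\sqrt m/2$ to (2.1). The others contribute at least $\kappa\sqrt m/2$, and Cauchy–Schwarz gives
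$$
\operatorname{Tr}(\Pi\Sigma_\mu)\ge\kappa^2/4 .
$$
Consider the seminorm $q(z):=|\Pi z|_\mu$. By the choice of $\Pi$,
$$
q(z)\le\frac{2\|z\|_2}{\kappa\sqrt m}.
\tag{2.3}
$$
Put $Q:=\frac1n\sum_i\mathbb E_\mu[v_i\|\Pi u_i\|_2]$. Since $\|\Pi u_i\|_2\le1$, we have $Q\ge\operatorname{Tr}(\Pi\Sigma_\mu)\ge\kappa^2/4$. Moreover $\mathbb Eq=\sqrt{2/\pi}\,Q$, and Minkowski's inequality gives $\mathbb Eq^2\le Q^2$. Therefore
$$
\mathbb Eq-\sqrt{\operatorname{Var}q}\ge\Big(\sqrt{2/\pi}-\sqrt{1-2/\pi}\Big)Q>\kappa^2/25 .
$$
By Cantelli's inequality, the symmetric convex set $\mathcal K:=\{q\le\kappa^2/25\}$ has $\gamma(\mathcal K)\le1/2$. By (2.3), it contains the Euclidean ball of radius $\kappa^3\sqrt m/50$. Inequality (A.3) with $s=25\eta/\kappa^2$ gives the stated bound for $\mathbb P(q\le\eta)$.

Finally, condition on $(I-\Pi)z$, which is independent of $\Pi z$. Anderson's inequality (A.1) gives $\mathbb P(|z|_\mu\le\eta)\le\mathbb P(q\le\eta)$. $\square$

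Define the centered free energy
$$
\Phi_\theta(z):=\log\mathbb E_\mu\exp\big(\theta(V_z-\mathbb E_\mu V_z)\big).
$$

**Lemma 2.4 (Free-energy comparison).** *For every $\mu$ and all $\theta,\eta\in(0,1]$,*
$$
\mathbb P\big(\Phi_\theta(z)\le\theta^2\eta^2n/4\big)\le\mathbb P(|z|_\mu\le\eta).
$$

*Proof.* *1. An exact decomposition.* Write $\phi_i:=\langle z,u_i\rangle$. It depends on $z$ only through the block $z^{(i)}:=(z_S)_{\max S=i}$. Define
$$
U_i(x_{\le i}):=\log\mathbb E_\mu\Big[\exp\Big(\theta\sum_{j>i}x_j\phi_j\Big)\Bigm|x_{\le i}\Big],
$$
with value zero on prefixes of probability zero. Then $U_n=0$ and $U_0=\log\mathbb E_\mu e^{\theta V_z}$. The function $U_i$ is affine in $x_i\in\{\pm1\}$. Its slope $b_i(x_{<i})$ depends on $z$ only through the blocks $z^{(j)}$ with $j>i$.

Let $\ell(s,t):=\log(\cosh t+s\sinh t)-st$, the centered log-moment generating function of a sign with mean $s$. The identity $e^{U_{i-1}}=\mathbb E_\mu[e^{\theta x_i\phi_i+U_i}\mid x_{<i}]$ gives
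$$
U_{i-1}=\mathbb E_\mu[\theta x_i\phi_i+U_i\mid x_{<i}]+\ell(\bar x_i,\theta\phi_i+b_i).
$$
Taking expectations and summing over $i$, we obtain
$$
\Phi_\theta(z)=\sum_i\mathbb E_\mu\,\ell(\bar x_i,\theta\phi_i+b_i).
\tag{2.4}
$$

*2. A convex lower bound.* We have $\ell(s,0)=\partial_t\ell(s,0)=0$ and
$$
\partial_t^2\ell(s,t)=\frac{1-s^2}{(\cosh t+s\sinh t)^2}\ge(1-s^2)e^{-2|t|}.
$$
Hence $\ell(s,t)\ge(1-s^2)h(|t|)$, where $h(t):=t^2\int_0^1(1-r)e^{-2tr}\,dr$ satisfies $h''(t)=e^{-2t}$. On $[0,\infty)$, the function $h$ is convex and strictly increasing, with $h(0)=0$. In particular $vh(t)\ge h(vt)$ for $v\in[0,1]$. For $t\le1$ we also have $h(t)\ge t^2h(1)\ge t^2/4$.

Set $T_i:=\mathbb E_\mu[v_i|\phi_i+b_i/\theta|]$. By (2.4) and Jensen's inequality,
$$
\Phi_\theta(z)\ge n\,h\Big(\frac\theta n\sum_iT_i\Big).
$$
Thus $\Phi_\theta(z)\le\theta^2\eta^2n/4$ implies $\sum_iT_i\le\eta n$.

*3. Removing the shifts.* Let $T_i^0:=\mathbb E_\mu[v_i|\phi_i|]$, so that $\sum_iT_i^0=n|z|_\mu$. Fix $i$ and condition on every block except $z^{(i)}$. This fixes $b_i$, the $T_j^0$ with $j<i$, and the $T_j$ with $j>i$. It leaves $\phi_i$ a centered Gaussian vector in the space of functions on the cube. Applying (A.1) to a ball of the seminorm $\varphi\mapsto\mathbb E_\mu[v_i|\varphi|]$ gives
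$$
\mathbb P\Big(\sum_{j<i}T_j^0+\sum_{j\ge i}T_j\le\eta n\Big)\le
\mathbb P\Big(\sum_{j\le i}T_j^0+\sum_{j>i}T_j\le\eta n\Big).
$$
Chaining these inequalities over $i=1,\dots,n$ proves the lemma. $\square$

### 2.3 Tilting the top eigenvector

Let $H_0$ be $p$-local with $\|H_0\|_{\rm op}\le Mn$, and let $\psi$ be a unit eigenvector for $\lambda_{\max}(H_0)$. Fix any axes and set $\mu(x):=|\langle x|\psi\rangle|^2$. We write $d_H$ for Hamming distance.

**Lemma 2.5 (Lipschitz tilts).** *Let $K:\{\pm1\}^n\to\mathbb R$ be $\Lambda$-Lipschitz for $d_H$, and let $0<\theta\le1/(p\Lambda)$. Then*
$$
\lambda_{\max}(H_0+K)\ge\lambda_{\max}(H_0)+\frac1{2\theta}\log\mathbb E_\mu e^{2\theta K}-(\theta p\Lambda)^2Mn .
$$

*Proof.* The entry $\langle x|H_0|y\rangle$ vanishes unless $d_H(x,y)\le p$. For unit vectors $u,w$, the function $t\mapsto\langle u|e^{itK}H_0e^{-itK}|w\rangle$ is therefore a finite exponential sum with frequencies in $[-p\Lambda,p\Lambda]$. It is bounded by $Mn$ on the real line. Applying Bernstein's inequality (A.5) $j$ times gives
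$$
\|\operatorname{ad}_K^j(H_0)\|_{\rm op}\le(p\Lambda)^jMn,\qquad\text{where }\operatorname{ad}_K(\cdot):=[K,\cdot\,].
$$
The unit vector $\varphi:=e^{\theta K}\psi/\|e^{\theta K}\psi\|_2$ is an eigenvector, with eigenvalue $\lambda_{\max}(H_0)$, of
$$
e^{\theta K}H_0e^{-\theta K}=\sum_{j\ge0}\frac{\theta^j}{j!}\operatorname{ad}_K^j(H_0).
$$
The odd terms are anti-Hermitian. Taking the real part of the expectation in $\varphi$ gives
$$
\lambda_{\max}(H_0)-\langle\varphi|H_0|\varphi\rangle\le\big(\cosh(\theta p\Lambda)-1\big)Mn\le(\theta p\Lambda)^2Mn .
$$
The function $k(t):=\log\mathbb E_\mu e^{tK}$ is convex and vanishes at zero. Hence $\langle\varphi|K|\varphi\rangle=k'(2\theta)\ge k(2\theta)/(2\theta)$. Using $\varphi$ as a trial vector for $H_0+K$ finishes the proof. $\square$

The Lipschitz constant of $V_z$ can grow with $n$. We therefore apply Lemma 2.5 to its largest $\Lambda$-Lipschitz minorant, given by McShane's formula [McS34]. The resulting error is a convex function of $z$, which is what the next subsection needs.

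**Lemma 2.6 (Curvature dominates free energy).** *Let $0<\theta<1$ and $\Lambda:=2+2\log(1/\theta)$, and suppose that $\theta p\Lambda\le1$. There is a closed symmetric convex set $\mathcal N\subseteq\mathbb R^{\mathcal G}$ with $\gamma(\mathcal N)\ge1/2$ such that, for all $z\in\mathcal N$,*
$$
\operatorname{curv}_{H_0}(V_z)\ge\frac{\Phi_\theta(z)}\theta-(4+p^2\Lambda^2M)\theta^2n .
$$

*Proof.* Define
$$
K_z(x):=\min_y\{V_z(y)+\Lambda d_H(x,y)\},\qquad
R_z(x):=\max_y\{|V_z(x)-V_z(y)|-\Lambda d_H(x,y)\}.
$$
Then $K_z$ is $\Lambda$-Lipschitz, $R_z\ge0$, and $K_z\le V_z\le K_z+R_z$. For each $x$, the map $z\mapsto R_z(x)$ is even and convex. Hence
$$
\mathcal N:=\{z:\mathbb E_\mu e^{R_z}\le e^{4\theta^2n}\}
$$
is closed, symmetric and convex.

At most $d\cdot d_H(x,y)$ of the monomials $x_S$ change sign between $x$ and $y$. For standard Gaussian $z$, the difference $V_z(x)-V_z(y)$ thus has variance at most $4d_H(x,y)$. It follows that
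$$
\mathbb E_z\big[e^{R_z(x)}-1\big]\le\sum_{y\ne x}2e^{(2-\Lambda)d_H(x,y)}=2\big((1+\theta^2)^n-1\big)\le\tfrac12\big(e^{4\theta^2n}-1\big).
$$
Averaging over $\mu$ and applying Markov's inequality gives $\gamma(\mathcal N)\ge1/2$.

Let $z\in\mathcal N$. Since $2\theta\le1$, Jensen's inequality gives $\mathbb E_\mu e^{2\theta R_z}\le e^{8\theta^3n}$. By Cauchy–Schwarz,
$$
\frac1\theta\log\mathbb E_\mu e^{\theta V_z}\le\frac1{2\theta}\log\mathbb E_\mu e^{2\theta K_z}+4\theta^2n .
$$
Since $V_z\ge K_z$ as operators, Lemma 2.5 now yields
$$
\lambda_{\max}(H_0+V_z)\ge\lambda_{\max}(H_0)+\frac1\theta\log\mathbb E_\mu e^{\theta V_z}-(4+p^2\Lambda^2M)\theta^2n .
$$
The trial vector $\psi$ gives $\lambda_{\max}(H_0-V_z)\ge\lambda_{\max}(H_0)-\mathbb E_\mu V_z$. Adding these two bounds proves the claim. $\square$

### 2.4 Curvature and fixed states

*Proof of Proposition 2.1.* Set $\theta:=\varepsilon^{1/2}$, $\eta:=\varepsilon^{1/8}$ and $\Lambda:=2+\log(1/\varepsilon)$. Choose $\varepsilon_*<1$ so that, for all $\varepsilon\le\varepsilon_*$,
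$$
\theta p\Lambda\le1,\qquad\theta(5+p^2\Lambda^2M)\le\eta^2/4,\qquad50\eta/\kappa^2\le\varepsilon^{1/10}.
$$
Take the axes that Lemma 2.2 provides for a top eigenvector of $H_0$, and define
$$
\mathcal S:=\{z\in\mathbb R^{\mathcal G}:\operatorname{curv}_{H_0}(V_z)\le\varepsilon n\}.
$$
The set $\{g:\operatorname{curv}_{H_0}(W(g))\le\varepsilon n\}$ is closed, symmetric and convex. Its section by the subspace of diagonal strings is $\mathcal S$. Conditioning on the other coordinates and applying (A.1) gives
$$
\mathbb P\big(\operatorname{curv}_{H_0}(W(g))\le\varepsilon n\big)\le\gamma(\mathcal S).
$$
Let $\mathcal N$ be the set from Lemma 2.6. The Gaussian correlation inequality (A.2) gives $\gamma(\mathcal S)\le2\gamma(\mathcal S\cap\mathcal N)$. For $z\in\mathcal S\cap\mathcal N$,
$$
\Phi_\theta(z)\le(5+p^2\Lambda^2M)\theta^3n\le\theta^2\eta^2n/4 .
$$
Lemmas 2.4 and 2.3 therefore give
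$$
\gamma(\mathcal S)\le2\,\mathbb P(|z|_\mu\le\eta)\le(50\eta/\kappa^2)^{\kappa^6m/10^4}\le\varepsilon^{\kappa^6m/10^5}.\qquad\square
$$

**Theorem 2.7 (A fixed state is rarely near-optimal).** *For every $M\ge1$ there is $\varepsilon_0=\varepsilon_0(p,\tau,M)\in(0,1)$ with the following property. Let $F$ be a deterministic $p$-local operator, let $\rho$ be a deterministic state, and let $H:=F+W(g)$ with $g$ standard Gaussian. Then for $0<\varepsilon\le\varepsilon_0$,*
$$
\mathbb P\Big(\|H\|_{\rm op}\le Mn,\ \ \operatorname{Tr}(H\rho)\ge\lambda_{\max}(H)-\varepsilon n\Big)\le\varepsilon^{\kappa^6m/10^7}.
$$

*Proof.* Call this probability $\pi$. Let $g'$ be an independent copy of $g$, and set
$$
H':=F+W(g'),\qquad H_0:=\tfrac12(H+H'),\qquad\tilde g:=(g-g')/\sqrt2 .
$$
Then $\tilde g$ is standard Gaussian and independent of $H_0$. The operators $H$ and $H'$ equal $H_0\pm W(\tilde g)/\sqrt2$.

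With probability $\pi^2$, the event holds for both $H$ and $H'$. In that case $\|H_0\|_{\rm op}\le Mn$, and
$$
\lambda_{\max}(H)+\lambda_{\max}(H')\le2\operatorname{Tr}(H_0\rho)+2\varepsilon n\le2\lambda_{\max}(H_0)+2\varepsilon n .
$$
Dividing $W$ by $\sqrt2$ amounts to replacing $(d,\tau)$ by $(2d,\tau/2)$, which divides $\kappa^6$ by $8$. Take $\varepsilon_0:=\min\{1/4,\varepsilon_*(p,\tau/2,M)/2\}$. Conditioning on $H_0$ and applying Proposition 2.1 gives
$$
\pi^2\le(2\varepsilon)^{\kappa^6m/(8\cdot10^5)} .
$$
Since $2\varepsilon\le\sqrt\varepsilon$, the theorem follows. $\square$

### 2.5 Completing the ground-state argument

*Proof of Theorem 1.1(i).* Take $\mathcal G=\binom{[n]}p$, $d=\binom{n-1}{p-1}$ and $\tau=1/p$. Then $W(g)=\sqrt{n/p}\,H_{n,p}$. On $\Omega_n$ we have $\|W(g)\|_{\rm op}\le Mn$ with $M:=2\cdot3^{p/2}$. An $\varepsilon$-optimal state has energy within $\varepsilon n$ of $\lambda_{\max}(W(g))$. Apply Theorem 2.7 with $F=0$, and use $m\ge(n/p)^p$. $\square$

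*Proof of Theorem 1.1(ii).* We have $3^p\binom np\le5n^p$ for all $p$. By Pauli orthogonality, on $\Omega_n$,
$$
\|g\|_2^2=\binom np2^{-n}\operatorname{Tr}H_{n,p}^2\le20\,n^{p+1}.
\tag{2.5}
$$
Cauchy–Schwarz then gives
$$
|\operatorname{Tr}H_{n,p}(\rho-\sigma)|\le5n^{(p+1)/2}\|f_\rho-f_\sigma\|_{n,p}.
$$
By (1.1), the profiles of $\mathcal C_n$ are covered by at most $e^{p\Gamma_{n,p}}$ balls of radius $n^{-p}$. For large $n$ this number is at most $e^{p(L+1)n^p}$. From each ball containing a profile of the class, select one state of $\mathcal C_n$ with profile in that ball. Set
$$
\varepsilon:=\min\{\varepsilon_p,\ e^{-(p+1)(L+1)/c_p}\}.
$$
By part (i) and a union bound, with probability at least $1-2e^{-n}-e^{-n^p}$, the event $\Omega_n$ holds and no selected state is $\varepsilon$-optimal. In that case, for large $n$,
$$
\Delta^{\rm opt}_{n,p}(\mathcal C_n)\ge(\varepsilon-10n^{-p/2})\sqrt n\ge\tfrac12\varepsilon\sqrt n .
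$$
Finally, $\varepsilon/2\ge e^{-C_p(1+L)}$ for a suitable $C_p$. $\square$

*Proof of Theorem 1.1(iii).* The map $g\mapsto\|H_{n,p}(g)\|_{\rm op}$ is a norm on a space of dimension at most $5n^p$. The event $\Omega_n$ is its ball of radius $R:=2\cdot3^{p/2}\sqrt n$.

Put $r:=3Re^{-L/5}$. If $r\ge R$, a single point is an $r$-net of this ball. Otherwise the volume bound gives an $r$-net of size at most $(3R/r)^{5n^p}=e^{Ln^p}$. Let $\mathcal C_n$ contain one top eigenvector for each net point. For $g\in\Omega_n$, the eigenvector of a nearest net point has energy at least $\lambda_{\max}(H_{n,p})-2r$. $\square$

## 3 Circuits and magic

We use four entropy bounds from [AGK26, Lemmas 3.3, 4.4, 4.8 and 5.4]. They hold for all $n\ge p\ge2$ and $0<r<1$, with a universal constant $C$. In them $G,k,D\ge1$, $M\ge n$ and $t\ge0$.

| Class | Upper bound on $\log N(r,\mathcal C_n)$ |
|---|---|
| $G$ gates, any ancillas | $CG\log\big(C3^{p/2}G(n+G)/r\big)$ |
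| $k$ magic rounds, depth $D$, width $M$ | $CkM^2+CkDM\log\big(C3^{p/2}kDM/r\big)$ |
| Forward magic, depth $D$, any ancillas | $Cn2^D\big[p2^D+D\log(C3^{p/2}Dn2^D/r)\big]$ |
| $T$-count $t$, any ancillas | $C(n+t)\big[t+\log(C3^{p/2}/r)\big]$ |

*Proof of Corollary 1.2.* If $G=O(n^p/\log n)$, the first bound gives $\Gamma_{n,p}=O(n^p)$, and Theorem 1.1(ii) applies.

A circuit of depth $D$ and width $M$ has at most $DM$ gates. Deleting the gates outside the backward light cone of the outputs does not change the output state. The $j$th layer from the end then keeps at most $n2^{j-1}$ gates, so fewer than $n2^D$ gates remain. The depth statement thus follows from the size statement. $\square$

*Proof of Corollary 1.3.* Under the stated hypotheses, $k_n$, $M_n$, $D_n$ and $t_n$ are polynomially bounded in $n$, and in the second case so is $2^{D_n}$. The last three bounds give, respectively,
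$$
\Gamma_{n,p}=O(k_nM_n^2+k_nD_nM_n\log n),
$$
$$
\Gamma_{n,p}=O(n4^{D_n}+n2^{D_n}\log^2n),\qquad
\Gamma_{n,p}=O\big((n+t_n)(t_n+\log n)\big).
$$
Each is $O(n^p)$, so Theorem 1.1(ii) applies. $\square$

## 4 Entanglement of near-ground states

Fix $p\ge2$ and $\beta\in(0,1/3]$. As in [AGK26], we measure each qubit along an independent uniformly random Pauli axis. If qubit $i$ is measured along $a$ with result $s$, we record the unit vector $y_i:=se_a\in\mathbb R^3$. For the string $P$ with factors $a_i$ on a set $S$,
$$
\operatorname{Tr}(P\rho)=3^{|S|}\,\mathbb E\prod_{i\in S}y_{i,a_i}.
\tag{4.1}
$$
Here $y_A$ denotes the outcomes on $A$. Expectations and mutual informations involving $y$ refer to the outcome law of $\rho$, with the couplings held fixed.

### 4.1 Correlations with single sites

If single sites of $B$ are nearly independent of $A$, then the energy of the interactions with one site in $B$ and the rest in $A$ is nearly determined by $O(n^{p-1})$ numbers. These interactions carry order $n^p$ couplings, so Theorem 2.7 excludes such states.

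**Lemma 4.1 (Single-site correlations).** *There are $\varepsilon_1,\delta_1>0$, depending only on $p$ and $\beta$, such that the following holds with probability tending to one. Every $\varepsilon_1$-optimal state satisfies*
$$
\sum_{j\in B}I(y_A:y_j)>\delta_1n
$$
*for all disjoint $A,B\subseteq[n]$ with $|A|,|B|\ge\beta n/2$.*

*Proof.* For such $A$ and $B$, let $\mathcal G$ consist of the sets with $p-1$ sites in $A$ and one site in $B$. Take $d=\binom{n-1}{p-1}$. For large $n$ we have $|\mathcal G|\ge\tau nd$ with $\tau:=(\beta/4)^p$. Let $H_{\mathcal G}$ be the sum of the terms of $H_{n,p}$ whose supports belong to $\mathcal G$. Define $\varepsilon_1$ and $\delta_1$ by
$$
4\varepsilon_1=\varepsilon_0(p,\tau,2\cdot3^{p/2}),\qquad5\cdot3^p\sqrt{2p\delta_1}=\varepsilon_1 .
$$

*1. Bounding the fields.* By (4.1),
$$
\operatorname{Tr}(H_{\mathcal G}\rho)=3^p\,\mathbb E\langle h(y_A),y_B\rangle,
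$$
where $h(y_A)\in\mathbb R^{3|B|}$ is the field that the outcomes on $A$ exert on $B$. Each coordinate of $h(y_A)$ is $\binom np^{-1/2}$ times a signed sum of $\binom{|A|}{p-1}$ couplings. For fixed $y_A$, the coordinates are independent centered Gaussians of variance at most $p/n$.

Thus $\|h(y_A)\|_2$ has mean at most $\sqrt{3p}$. By Gaussian concentration, it exceeds $5\sqrt p$ with probability at most $e^{-9n/2}$. There are at most $8^n$ triples $(A,B,y_A)$. Hence, on an event $\Omega_n'$ of probability tending to one, $\|h(y_A)\|_2\le5\sqrt p$ for all of them.

*2. Factoring the energy.* Let $\mathcal D$ be the deterministic compact set of states with $\sum_{j\in B}I(y_A:y_j)\le\delta_1n$. Since $y_j$ is a unit vector, Pinsker's inequality gives
$$
\mathbb E\big\|\mathbb E[y_j\mid y_A]-\mathbb Ey_j\big\|_2^2\le2I(y_A:y_j).
$$
On $\Omega_n'$, every $\rho\in\mathcal D$ therefore satisfies
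$$
\big|\operatorname{Tr}H_{\mathcal G}(\rho_{AB}-\rho_A\otimes\rho_B)\big|
=3^p\big|\mathbb E\langle h(y_A),\mathbb E[y_B\mid y_A]-\mathbb Ey_B\rangle\big|
\le\varepsilon_1\sqrt n .
\tag{4.2}
$$

*3. Covering $\mathcal D$.* The energy $\operatorname{Tr}(H_{\mathcal G}\,\rho_A\otimes\rho_B)$ depends on $\rho$ only through its weight-$(p-1)$ Pauli expectations on $A$ and its weight-one expectations on $B$. Cover $[-1,1]$ by closed intervals of length $n^{-p}$ in each of these $O(n^{p-1})$ coordinates. This covers $\mathcal D$ by $\exp(O(n^{p-1}\log n))$ compact cells.

On $\Omega_n$, inequality (2.5) shows that the factored energy varies within a cell by at most $2\cdot3^{p/2}n^{-p}\|g\|_2=o(1)$. Together with (4.2), this shows that on $\Omega_n\cap\Omega_n'$ and for large $n$, the value $\operatorname{Tr}(H_{\mathcal G}\rho)$ varies by at most $3\varepsilon_1\sqrt n$ within a cell.

*4. The union bound.* Fix a nonempty cell and condition on the couplings outside $\mathcal G$. Let $\rho^\star$ maximize $\operatorname{Tr}((H_{n,p}-H_{\mathcal G})\rho)$ over the cell. This state does not depend on the couplings in $\mathcal G$. On $\Omega_n\cap\Omega_n'$, if the cell contains an $\varepsilon_1$-optimal state, then $\rho^\star$ is $4\varepsilon_1$-optimal.

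Apply Theorem 2.7 with $F=\sqrt{n/p}\,(H_{n,p}-H_{\mathcal G})$. The conditional probability that $\Omega_n$ holds and $\rho^\star$ is $4\varepsilon_1$-optimal is at most $e^{-cn^p}$, for some $c=c(p,\beta)>0$. The sum of these bounds over all cells and the at most $3^n$ pairs $(A,B)$ tends to zero. $\square$

### 4.2 Conditioning and the volume law

Different sites of $B$ might carry the same information about $A$. To rule this out, we apply Lemma 4.1 after measuring part of $B$. Conditioning of this kind goes back to [BH13], and our bound on its energy cost follows [AGK26, Lemma 2.5].

*Proof of Theorem 1.4.* Set $\varepsilon:=\varepsilon_1/4$, and choose $\alpha\in(0,\beta/2]$ with $4\sqrt{3^pp\alpha}\le\varepsilon$.

For $|J|\le\alpha n$, let $H_{{\rm hit}(J)}$ be the sum of the terms of $H_{n,p}$ whose supports meet $J$. Its variance parameter in (A.4) is at most $3^pp\alpha$. By a union bound over $J$, with probability at least $1-2\cdot4^ne^{-2n}$,
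$$
\max_{|J|\le\alpha n}\|H_{{\rm hit}(J)}\|_{\rm op}\le2\sqrt{3^pp\alpha n}\le\tfrac12\varepsilon\sqrt n .
$$
We work on the intersection of this event with the event of Lemma 4.1.

Let $\rho$ be $\varepsilon$-optimal, let $A,B$ be as in the theorem, and take $J\subseteq B$ with $|J|\le\alpha n$. For an outcome $w$ of $y_J$, let $\rho^w$ be the conditional state on $J^c$, tensored with $|0\rangle\langle0|$ on each site of $J$. The average of the $\rho^w$ has the same marginal on $J^c$ as $\rho$, so it is $2\varepsilon$-optimal. The deficits $\lambda_{\max}(H_{n,p})-\operatorname{Tr}(H_{n,p}\rho^w)$ are nonnegative. By Markov's inequality, $\rho^w$ is $\varepsilon_1$-optimal with probability at least $1/2$ over $w$.

The outcome law of $\rho^w$ on $J^c$ is the law of $y_{J^c}$ given $y_J=w$. Applying Lemma 4.1 to $\rho^w$ and the pair $(A,B\setminus J)$, and averaging over $w$, gives
$$
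\sum_{j\in B\setminus J}I(y_A:y_j\mid y_J)\ge\delta_1n/2 .
$$
Hence some $j\in B\setminus J$ has $I(y_A:y_j\mid y_J)\ge\delta_1/2$.

Start from $J=\emptyset$ and add such a site $\lfloor\alpha n\rfloor+1$ times. Data processing and the chain rule give
$$
I(A:B)_\rho\ge I(y_A:y_B)\ge\alpha\delta_1n/2 .
$$
The theorem follows with $\delta:=\alpha\delta_1/2$. $\square$

*Proof of Corollary 1.5.* Suppose a pure state factors over blocks of size at most $(1-\beta)n$. If some block has size at least $\beta n$, let $A$ be that block. Otherwise, add blocks to $A$ until its size first reaches $\beta n$; the size is then below $2\beta n\le(1-\beta)n$. In both cases $|A|,|A^c|\ge\beta n$ and $I(A:A^c)=0$. On the event of Theorem 1.4, the state is not $\varepsilon$-optimal.

For an MPS of bond dimension $\chi$, the middle cut of its ordering has $I(A:A^c)\le2\log\chi$. Apply Theorem 1.4 with $\beta=1/3$, and take $c:=\delta/3$.

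Energy is linear in the state, so passing to convex mixtures changes neither gap. $\square$

## Appendix A Gaussian and analytic preliminaries

Below, $\mathcal K$ and $\mathcal K'$ are closed convex sets, symmetric about the origin, in a finite-dimensional real vector space.

**Anderson's inequality [And55].** For a centered Gaussian vector $Z$, possibly degenerate, and any deterministic vector $b$,
$$
\mathbb P(Z+b\in\mathcal K)\le\mathbb P(Z\in\mathcal K).
\tag{A.1}
$$

**Gaussian correlation inequality [Roy14].**
$$
\gamma(\mathcal K\cap\mathcal K')\ge\gamma(\mathcal K)\gamma(\mathcal K').
\tag{A.2}
$$

**Small-ball inequality [LO05, Theorem 2].** If $\gamma(\mathcal K)\le1/2$ and $\mathcal K$ contains the centered Euclidean ball of radius $w$, then
$$
\gamma(s\mathcal K)\le(2s)^{w^2/4}\gamma(\mathcal K),\qquad0<s\le1/2 .
\tag{A.3}
$$

**Matrix Gaussian series [Tro12, Theorem 4.1].** If the $A_k$ are Hermitian $N\times N$ matrices with $\|\sum_kA_k^2\|_{\rm op}\le\sigma^2$, and the $g_k$ are independent standard Gaussians, then for $u\ge0$,
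$$
\mathbb P\Big(\Big\|\sum_kg_kA_k\Big\|_{\rm op}\ge u\Big)\le2Ne^{-u^2/(2\sigma^2)} .
\tag{A.4}
$$

**Bernstein's inequality [Boa54, Chapter 11].** If $f(t)=\sum_kc_ke^{i\omega_kt}$ is a finite sum with real frequencies $|\omega_k|\le\omega$, then
$$
\sup_{t\in\mathbb R}|f'(t)|\le\omega\sup_{t\in\mathbb R}|f(t)| .
\tag{A.5}
$$
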